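# A short proof of Wyser's rule for pairs of signed shuffles in types C and D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wyser gave positive rules, in terms of clans, for the Schubert structure constants $c_{u,v}^w$ in types C and D when $(u,v)$ is a pair of signed shuffles. We deduce both rules at once from textbook facts about Schubert varieties and three lemmas of linear algebra. The proof also covers the type D pairs for which the original recipe does not produce a type D clan.

## 1. Introduction

**Previous work.** The two rules are the main theorems of [W1]. Wyser shows that the relevant Richardson variety is the closure of a $GL_n$-orbit, and then expands the class of that closure. His proof uses:

1. the classification of the orbits by clans, and the description of their weak order [MO, Y, MT, RS];
2. Brion's formula for the class of an orbit closure of a spherical subgroup [B];
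3. his type A theorem that clans avoiding $(1,2,1,2)$ give Richardson varieties;
4. a comparison of the Bruhat orders of $W$ and $S_{2n}$, which in type D needs a long parity argument.

The simplest approach I know of is Wyser's later one [W2]. He observes that a Richardson variety stable under a spherical Levi subgroup is automatically an orbit closure, and notes that this includes the present cases. He identifies the orbit, in type A, using Yamamoto's rank conditions and dimension formula. This approach trades (3) and (4) for a dimension formula, but it still rests on (1) and (2).

The type A rule has since been extended by Pechenik and Weigandt [PW], and equivariantly by Chen, Fan, Xiong and Yao [CFXY]. Marberg [M] describes the terms of Brion's formula in all classical types.

**What is new.**

* We give one proof for both types that uses none of (1)–(4). It needs no formula for the dimension of an orbit, and not even the finiteness of the number of orbits.
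* The main new step is Lemma 2. It reduces the identification of the Richardson variety to showing that a certain matrix is strictly upper triangular. An entry violating this forces a pattern $(1,2,1,2)$.
* We fill a gap in the type D statement of [W1] (arXiv version). It asserts that its recipe always gives a type D clan, but this fails already for $u=v=e$. Our clan agrees with Wyser's whenever his is a type D clan, and with it the rule holds for all pairs.

**Borrowed ideas.** Viewing the Richardson variety as an orbit closure, and recognizing the orbit by containment and dimension, is Wyser's strategy. Expanding an orbit class by push–pull operators is Brion's. Lemmas 1 and 3 are elementary versions of known facts about these orbits [Y, RS], and we prove them in full.

## 2. The rule

Write $[n]=\{1,\dots,n\}$ and $\bar a=2n+1-a$. Give $V=\mathbb C^{2n}$ the bilinear form with $\langle e_a,e_{\bar a}\rangle=1$ and $\langle e_{\bar a},e_a\rangle=\eta$ for $a\le n$, all other pairings being zero. In type C, $\eta=-1$ and $G=Sp(V)$. In type D, $\eta=1$, $n\ge2$ and $G=SO(V)$.

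Let $B,B^-\subset G$ be the upper and lower triangular subgroups, and let $X=G/B$. The Weyl group $W$ consists of the $w\in S_{2n}$ that commute with $a\mapsto\bar a$, with $\#\{a\le n:w(a)>n\}$ even in type D. Its simple reflections are $s_i=(i,i+1)(\overline{i+1},\bar i)$ for $i<n$, together with $s_n=\tau$ in type C and $s_n=\tau s_{n-1}\tau$ in type D. Here $\tau=(n,n+1)$. Put
$$X_w=\overline{BwB/B},\qquad X^w=\overline{B^-wB/B},\qquad S_w=[X^w],\qquad S_uS_v=\sum_w c_{u,v}^wS_w .$$

Given $u,v\in W$, we always write $x=w_0u$. We call $(u,v)$ a *pair of signed shuffles* if the values $1,\dots,n$ occur in increasing order in $v(1),\dots,v(2n)$ and in decreasing order in $x(1),\dots,x(2n)$. This is Wyser's definition, written in $S_{2n}$. Equivalently, $v$ is the shortest element of $W_Kv$ and $x$ is the longest element of $W_Kx$, where $W_K=\langle s_1,\dots,s_{n-1}\rangle$ is the stabilizer of $[n]$. We assume $v\le x$, since otherwise $S_uS_v=0$.

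### Clans and moves

A *clan* $\gamma$ is an involution $\pi\in S_{2n}$ commuting with $a\mapsto\bar a$, together with a sign at each fixed point, such that $a$ and $\bar a$ have opposite signs. In type D we also require $\pi(a)\ne\bar a$ for all $a$. (Wyser imposes a further parity condition in type D, which selects one of the two families of isotropic flags. It is convenient to allow both.)

The 2-cycles of $\pi$ are called *arcs*. We display a clan as a string in which the two ends of an arc carry the same number. We write $\gamma^\sigma$ for the result of permuting the positions of $\gamma$ by $\sigma$.

Let $i<n$, or let $i=n$ in type C, and put $I=\{i,i+1\}$. Define $s_i\cdot\gamma$ as follows.

* **(M1)** $\pi(I)=I$. If $i$ and $i+1$ carry opposite signs, replace the signs on $I\cup\bar I$ by the arcs $I$ and $\bar I$.
* **(M2)** $\pi(I)=\bar I\ne I$. In type C, if the arcs are $\{i,\overline{i+1}\},\{i+1,\bar i\}$ (*crossed*), replace them by $\{i,\bar i\},\{i+1,\overline{i+1}\}$ (*nested*). This is a *double* move.
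* **(M3)** $\pi(I)\ne I,\bar I$. If $\pi(i)<\pi(i+1)$, replace $\gamma$ by $\gamma^{s_i}$.

When no replacement is prescribed, $s_i\cdot\gamma=\gamma$. In type D, put $s_n\cdot\gamma=(s_{n-1}\cdot\gamma^\tau)^\tau$.

These are the moves of [W1], regrouped. In the type C list for $i<n$ there, (M1) is rule (5), (M2) is rule (4), and (M3) is rules (1)–(3).

### The clan of a pair

At each position $a\in[2n]$ write the following symbol.

| | $v(a)\le n$ | $v(a)>n$ |
|---|:---:|:---:|
| $x(a)\le n$ | $+$ | $)$ |
| $x(a)>n$ | $($ | $-$ |

Among the first $k$ symbols, opening brackets outnumber closing brackets by
$$h_k=\#\{a\le k:x(a)>n\}-\#\{a\le k:v(a)>n\}.$$
Clearly $h_{2n}=0$. Also $h_k\ge0$, because $vB\in X_x$ and $\dim(F_k\cap\operatorname{span}(e_1,\dots,e_n))$ is an upper semicontinuous function of the flag $F$. So we can match the brackets by noncrossing arcs in the usual way.

The reflection $a\mapsto\bar a$ exchanges the two signs and the two kinds of bracket, so it preserves this matching. The arcs joining $[n]$ to its complement are nested, so each of them is preserved. They are therefore $\{a_1,\bar a_1\},\dots,\{a_r,\bar a_r\}$, with $a_1<\dots<a_r\le n$ and $r=h_n$.

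In type C this defines $\gamma(u,v)$. In type D the number $r$ is even, and we replace these $r$ arcs by
$$\{a_{2j-1},\bar a_{2j}\},\quad\{a_{2j},\bar a_{2j-1}\}\qquad(1\le j\le r/2).$$
Wyser's recipe omits this replacement, and so gives a type D clan only when $r=0$.

In both types, the right ends of the arcs are the closing brackets. The only crossings are between two new arcs with the same $j$. Thus $\gamma(u,v)$ has the following property:
$$\text{if } a<b<\pi(a)<\pi(b),\ \text{ then the type is D and }\pi(a)=\bar b.\tag{$*$}$$

Put $\gamma_0=\gamma(e,e)$. This is $(1,2,\dots,n,n,\dots,2,1)$ in type C. In type D it is $(1,2,3,4,\dots,3,4,1,2)$, with $+,-$ in the middle when $n$ is odd. It is Wyser's clan of the dense orbit.

**Theorem.** *Let $(u,v)$ be a pair of signed shuffles of type C or D with $v\le w_0u$, and let $\gamma=\gamma(u,v)$. Let $w=s_{i_1}\cdots s_{i_k}$ be any reduced expression. Put $w\cdot\gamma=s_{i_1}\cdot(\cdots(s_{i_k}\cdot\gamma)\cdots)$, and let $d$ be the number of double moves made in this computation, so that $d=0$ in type D. Then*
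$$c_{u,v}^w=\begin{cases}2^{d}&\text{if } l(w)=l(u)+l(v)\text{ and }w\cdot\gamma=\gamma_0,\\[2pt] 0&\text{otherwise.}\end{cases}$$

## 3. Standard facts

Let $\mathcal F$ be the variety of complete flags $F$ in $V$ with $F_a^\perp=F_{2n-a}$ for all $a$. Let $V_+=\operatorname{span}(e_1,\dots,e_n)$ and $V_-=\operatorname{span}(e_{n+1},\dots,e_{2n})$, and let $P^\pm\subset G$ be the stabilizer of $V_\pm$.

In type C, $X=\mathcal F$. In type D, $\mathcal F$ has two components, and $X$ is the one on which $\dim(F_n\cap V_-)$ is even. The components are exchanged by the map $\phi$ that replaces $F_n$ by the other maximal isotropic subspace containing $F_{n-1}$.

For $i<n$, and for $i=n$ in type C, the *$i$-fibre* through $F\in\mathcal F$ is obtained by varying only $F_i$ and $F_i^\perp$. It is the projective line $\mathbb P(F_{i+1}/F_{i-1})$. In type D, the *$n$-fibres* are the images under $\phi$ of the $(n-1)$-fibres. The $i$-fibres in $X$ are the fibres of $p_i:G/B\to G/P_i$, where $P_i=B\cup Bs_iB$.

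We use three classical facts.

**(F1)** (Bruhat decomposition.) $G=\bigsqcup_y ByB=\bigsqcup_y B^-yB$, and
$$P^+yB=\bigcup_{z\in W_Ky}BzB,\qquad P^-yB=\bigcup_{z\in W_Ky}B^-zB .$$

**(F2)** [R, BL] If $v\le x=w_0u$, then $X_x\cap X^v$ is irreducible of codimension $l(u)+l(v)$, and its class is $S_uS_v$.

**(F3)** [BGG, D] The operator $\partial_i=p_i^*p_{i*}$ on $H^*(X)$ sends $S_y$ to $S_{ys_i}$ if $ys_i<y$, and to $0$ otherwise.

By (F3), if $w=s_{i_1}\cdots s_{i_k}$ is reduced and $k=l(u)+l(v)$, then
$$c_{u,v}^w=\partial_{i_1}\cdots\partial_{i_k}(S_uS_v)\in H^0(X)=\mathbb Z.\tag{1}$$

## 4. The proof

Let $\theta$ act as $\pm1$ on $V_\pm$, so that $\langle\theta y,\theta z\rangle=-\langle y,z\rangle$. The isometries commuting with $\theta$ form the connected group $K=P^+\cap P^-\cong GL_n$.

A *frame* is a decomposition $V=L_1\oplus\dots\oplus L_{2n}$ into lines such that $L_a\perp L_b$ unless $b=\bar a$. Its flag, $F_a=L_1+\dots+L_a$, lies in $\mathcal F$. The frame has *type* $\gamma$ if $\theta L_a=L_{\pi(a)}$ for all $a$, and $\theta$ acts on $L_a$ by the sign of $a$ whenever $\pi(a)=a$.

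Let $Q_\gamma$ be the set of flags of frames of type $\gamma$, and let $Y_\gamma$ be its closure. For any flag $F$ put
$$J_\pm(F)=\{a: F_a\cap V_\pm\ne F_{a-1}\cap V_\pm\}.$$

**Lemma 1.** *Each $Q_\gamma$ is a $K$-orbit, and distinct clans give distinct orbits. For $F\in Q_\gamma$, the set $J_\pm(F)$ consists of the positions with sign $\pm$ and the right ends of the arcs.*

*Proof.* Given a frame of type $\gamma$, choose a basis $f_a\in L_a$ with $\theta f_a=f_{\pi(a)}$ whenever $\pi(a)\ne a$. The nonzero numbers $g_a=\langle f_a,f_{\bar a}\rangle$ satisfy
$$g_{\bar a}=\eta g_a,\qquad\text{and}\qquad g_{\pi(a)}=-g_a\ \text{ if }\pi(a)\ne a.\tag{2}$$
In each set $\{a,\bar a,\pi(a),\pi(\bar a)\}$ let $a$ be the least element, and rescale $f_a$ and $f_{\pi(a)}$ by a common factor so that $g_a=1$. The matrices of $\theta$ and of the form now depend only on $\gamma$. Hence any two frames of type $\gamma$ differ by an element of $K$.

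Such frames exist. Indeed, (2) has a solution in nonzero numbers, since $\pi(a)=\bar a$ is allowed only when $\eta=-1$. So these matrices define a nondegenerate form on $\mathbb C^{2n}$ and an involution that negates it. The two eigenspaces are isotropic and complementary. Choosing dual bases in them identifies this form and involution with those of $V$.

The numbers $\dim(F_a\cap\theta F_b)=\#\{c\le a:\pi(c)\le b\}$ determine $\pi$. The vectors $f_a$ (for $a$ of sign $\pm$) and $f_a\pm f_{\pi(a)}$ (for $\pi(a)<a$) form a basis of $V_\pm$, and the one indexed by $a$ lies in $F_a\setminus F_{a-1}$. This gives $J_\pm(F)$, and shows that $F$ also determines the signs. ∎

**Lemma 2.** *If $\gamma=\gamma(u,v)$, then $Y_\gamma=X_x\cap X^v$. In particular, $[Y_\gamma]=S_uS_v$ and $Y_{\gamma_0}=X$.*

*Proof.* Let $F$ be the flag of a frame of type $\gamma$. By Lemma 1,
$$J_+(F)=\{a:x(a)\le n\},\qquad J_-(F)=\{a:v(a)>n\}.$$
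In type D, the second equality shows that $F\in X$. On $ByB/B$ we have $J_+=\{a:y(a)\le n\}$, and on $B^-yB/B$ we have $J_-=\{a:y(a)>n\}$. Either set determines the coset $W_Ky$. Since $x$ is longest and $v$ is shortest in its coset, (F1) gives
$$\overline{P^+F}=X_x,\qquad\overline{P^-F}=X^v .$$
Thus $KF\subset X_x\cap X^v$. By (F2) it remains to show that $KF$ has codimension $l(u)+l(v)$.

Write $\mathfrak g=\mathfrak u^-\oplus\mathfrak k\oplus\mathfrak u^+$ in blocks with respect to $V_+\oplus V_-$, so that $\mathfrak p^\pm=\mathfrak k\oplus\mathfrak u^\pm$. From now on take matrices in a basis $f_a\in L_a$. Let $\mathfrak b$ and $\mathfrak n$ consist of the upper triangular and the strictly upper triangular elements of $\mathfrak g$, so that $\mathfrak b$ is the stabilizer of $F$. For the trace form on $\mathfrak g$,
$$\mathfrak b^\perp=\mathfrak n,\qquad(\mathfrak p^\pm)^\perp=\mathfrak u^\pm,\qquad\mathfrak k^\perp=\mathfrak u^+\oplus\mathfrak u^- .$$
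For any closed subgroup $H\subset G$, the orbit $HF$ has codimension $\dim\mathfrak g/(\mathfrak b+\mathfrak h)=\dim(\mathfrak n\cap\mathfrak h^\perp)$. The orbits $P^+F$ and $P^-F$ have codimensions $l(u)$ and $l(v)$. So it suffices to prove
$$\mathfrak n\cap(\mathfrak u^+\oplus\mathfrak u^-)=(\mathfrak n\cap\mathfrak u^+)\oplus(\mathfrak n\cap\mathfrak u^-).$$

Let $Z=Z^++Z^-$ belong to the left side, with $Z^\pm\in\mathfrak u^\pm$. Then $\theta Z=Z^+-Z^-\in\mathfrak g$, so we need only show that $\theta Z$ is strictly upper triangular. Its nonzero entries are at the positions $(\pi(a),b)$ with $Z_{ab}\ne0$.

Let $Z_{ab}\ne0$. Since $\theta Z\theta=-Z$, also $Z_{\pi(a),\pi(b)}\ne0$. Hence $a<b$ and $\pi(a)<\pi(b)$. These inequalities exclude $\pi(a)=b$. If $\pi(a)>b$, then $a<b<\pi(a)<\pi(b)$, so by $(*)$ the type is D and $\pi(a)=\bar b$. But the $(\bar b,b)$ entry of any $A\in\mathfrak{so}(V)$ is zero, because $\langle Af_b,f_b\rangle=0$. Therefore $\pi(a)<b$. ∎

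**Lemma 3.** *Let $\Phi$ be the $i$-fibre through $F\in Q_\gamma$. All but finitely many points of $\Phi$ lie in $Q_{s_i\cdot\gamma}$. If $s_i\cdot\gamma\ne\gamma$, then $\Phi\cap Q_\gamma$ has two points when the move is double, and one point otherwise.*

*Proof.* In type D, interchanging $L_n$ and $L_{n+1}$ shows that $\phi(Q_\gamma)=Q_{\gamma^\tau}$. This reduces the case $i=n$ to the case $i=n-1$. So we may assume that one of (M1)–(M3) applies.

Take a frame of type $\gamma$ with flag $F$. Put $U=L_i\oplus L_{i+1}$ and $\bar U=L_{\overline{i+1}}\oplus L_{\bar i}$. These planes are dual under the form, and they coincide if $i=n$. Every splitting $U=M\oplus M'$ into lines gives a new frame, with
$$M,\qquad M',\qquad M^\perp\cap\bar U,\qquad M'^\perp\cap\bar U$$
in positions $i,\ i+1,\ \overline{i+1},\ \bar i$, and the other lines unchanged. Its flag is the point $M$ of $\Phi=\mathbb P(U)$.

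*Case (M1): $\theta U=U$.* If $\theta|_U$ is scalar, every splitting has type $\gamma$, so $\Phi\subset Q_\gamma$. Otherwise $\theta|_U$ has two eigenlines. Taking them as $M,M'$ in either order gives one point with signs $+,-$ on $I$, and one with signs $-,+$. For every other $M$, taking $M'=\theta M$ gives the arcs $I$ and $\bar I$.

*Case (M2): $\theta U=\bar U\ne U$.* The form $\beta(y,z)=\langle y,\theta z\rangle$ on $U$ is nondegenerate. It is symmetric in type C and alternating in type D. If $M^\beta\subset U$ is the line $\beta$-orthogonal to $M$, then $M^\perp\cap\bar U=\theta M^\beta$. So two $\beta$-isotropic lines $M,M'$ give the crossed arcs, while a non-isotropic $M$ with $M'=M^\beta$ gives the nested arcs. In type D every line is isotropic, so $\Phi\subset Q_\gamma$. In type C exactly two lines are isotropic, so two points of $\Phi$ are crossed and all the others are nested.

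*Case (M3).* Interchanging $L_i$ and $L_{i+1}$ gives a point $F'\in\Phi\cap Q_{\gamma'}$, where $\gamma'=\gamma^{s_i}$ has involution $\pi'=s_i\pi s_i$ and also falls under (M3). The permutation $s_i$ reverses the order of no pair other than $I$ and $\bar I$. So exactly one of $\pi,\pi'$ is increasing on $I$. Exchanging the roles of $F$ and $F'$ if necessary, assume that it is $\pi$. Then $s_i\cdot\gamma=s_i\cdot\gamma'=\gamma'\ne\gamma$, and the lemma follows for both flags once we show that $\Phi\setminus\{F\}\subset Q_{\gamma'}$.

In a basis $f_a\in L_a$, let $E\in\mathfrak g$ be a simple root vector whose nonzero entries are at $(i,i+1)$ and $(\overline{i+1},\bar i)$. Then $\theta E\theta\in\mathfrak g$ has its nonzero entries at $(\pi(i),\pi(i+1))$ and $(\overline{\pi(i+1)},\overline{\pi(i)})$. Both positions are above the diagonal, and neither is $(i,i+1)$. So $N=E+\theta E\theta$ lies in $\mathfrak k$, is strictly upper triangular, and has $N_{i,i+1}\ne0$. The elements $\exp(tN)\in K$ therefore fix $F$ and act transitively, by translations, on the affine line $\Phi\setminus\{F\}$. This line contains $F'$, so it lies in $Q_{\gamma'}$. ∎

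**Proof of the Theorem.** Let $\delta$ be a clan with $Q_\delta\subset X$, and let $\Phi$ be an $i$-fibre meeting $Q_\delta$. Then $p_i^{-1}p_i(Q_\delta)=K\Phi$, whose closure is $Y_{s_i\cdot\delta}$ by Lemmas 1 and 3. The fibres of $Q_\delta\to p_i(Q_\delta)$ are the $K$-translates of $\Phi\cap Q_\delta$. By Lemma 3 they are infinite if $s_i\cdot\delta=\delta$, and have one or two points otherwise. The definitions of push-forward and pull-back now give
$$\partial_i[Y_\delta]=\begin{cases}0&\text{if }s_i\cdot\delta=\delta,\\ 2\,[Y_{s_i\cdot\delta}]&\text{if the move is double},\\ [Y_{s_i\cdot\delta}]&\text{otherwise.}\end{cases}\tag{3}$$
In the last two cases the codimension drops by one.

If $l(w)\ne l(u)+l(v)$, then $c_{u,v}^w=0$ for degree reasons. Otherwise $Y_\gamma$ has codimension $k$, and (1) and Lemma 2 give
$$c_{u,v}^w=\partial_{i_1}\cdots\partial_{i_k}[Y_\gamma].$$
By Lemmas 1 and 2, $\gamma_0$ is the only clan whose orbit is dense in $X$. If each of the $k$ moves changes the clan, then $Y_{w\cdot\gamma}=X$, so $w\cdot\gamma=\gamma_0$, and (3) gives $c_{u,v}^w=2^d$. If some move leaves the clan unchanged, then $Y_{w\cdot\gamma}$ has positive codimension, so $w\cdot\gamma\ne\gamma_0$, and (3) gives $c_{u,v}^w=0$. ∎

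## 5. Two examples

In type $C_2$, take $u=v=s_2$. The only path from $\gamma(u,v)$ to $\gamma_0$ is
$$(1,1,2,2)\xrightarrow{s_2}(1,2,1,2)\xrightarrow{s_1}(1,2,2,1),$$
and its second move is double. So $S_{s_2}^2=2S_{s_1s_2}$, as expected from the fact that the Lagrangian Grassmannian of $\mathbb C^4$ is a quadric.

In type $D_5$, take $u=s_4$ and $v=s_5$. Bracket matching alone gives $(1,2,3,3,-,+,4,4,2,1)$. This is not a type D clan, and no word in $s_4,s_5$ takes it to $\gamma_0$. With the replacement of Section 2 we get
$$(1,2,3,3,-,+,4,4,1,2)\xrightarrow{s_4}(1,2,3,-,3,4,+,4,1,2)\xrightarrow{s_5}(1,2,3,4,+,-,3,4,1,2)=\gamma_0,$$
in agreement with $S_{s_4}S_{s_5}=S_{s_5s_4}$.
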